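\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\pr}{pr}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}

\title{Failure of additivity for the partition rank of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers proved that slice rank is additive under direct sums and asked
whether the same is true of partition rank. We show that it is not, over
any field. For every tensor $S$ of order $k\ge5$ there is a tensor $T$
such that $T\oplus S$ and $T$ have the same partition rank. For nonzero
$S$ of order at most four, this is impossible. We also show that in every
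order $k\ge5$, additivity can fail by a fixed proportion of the rank.
\end{abstract}

\section{Introduction}

The rank of a block diagonal matrix is the sum of the ranks of its
blocks. For tensors, the truth of this statement depends on the notion
of rank. Sch\"onhage~\cite{Sch81} showed that it fails for border rank,
and Shitov~\cite{Shi19} disproved Strassen's conjecture that it holds for
tensor rank. Gowers~\cite{Gow21} proved that it holds for slice rank,
extending Tao's computation for diagonal tensors~\cite{Tao16}.

Naslund~\cite{Nas20} introduced partition rank and showed that it agrees
with slice rank on diagonal tensors. Gowers~\cite{Gow21} asked whether
partition rank is additive, and guessed that it is not. Amanov and
Yeliussizov~\cite{AY23} proved a special case of additivity for a variant,
the odd partition rank. Over finite fields, Chen and Ye~\cite{CY26}
recently proved that partition rank is within a constant factor of
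analytic rank, which is additive. Hence partition rank is additive over
these fields up to a factor depending only on the order, for any number
of summands.

We answer Gowers's question in the negative. From order five onwards,
any prescribed summand can be made to contribute nothing to the rank.
Moreover, the constant factor above cannot be replaced by one that tends
to $1$ as the ranks grow.

\subsection{Partition rank and direct sums}

Let $\F$ be a field. A \emph{tensor of order $k$} is a multilinear form
$T:V_1\times\cdots\times V_k\to\F$ on finite-dimensional spaces. We refer
to the elements of $[k]$ as \emph{directions}. The \emph{partition rank}
$\pr(T)$ is the least $r$ for which
\[
 T=P_1Q_1+\cdots+P_rQ_r,
\]
where $P_i$ and $Q_i$ are multilinear forms on complementary nonempty
sets of directions. These sets may depend on $i$. Partition rank is
matrix rank for $k=2$ and slice rank for $k=3$.

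The \emph{direct sum} $T\oplus S$ is the sum of $T$ and $S$, written in
disjoint sets of variables. Composing a tensor with a linear map in each
direction is called \emph{restriction}, and does not raise its partition
rank. In particular,
\[
 \pr(T)\le\pr(T\oplus S)\le\pr(T)+\pr(S).
\]
The diagonal tensor $\Delta_n=\sum_{m=1}^n t_{1m}\cdots t_{km}$ has
partition rank $n$~\cite[Lemma~11]{Nas20}. Every tensor is a restriction
of some $\Delta_n$, and every nonzero tensor restricts to $\Delta_1$.

\subsection{Absorbing a summand}

Our first result says that the trivial lower bound can be attained for
every $S$.

\begin{theorem}[Absorption]\label{thm:absorb}
Let $\F$ be any field and $k\ge5$. For every tensor $S$ of order $k$
there is a tensor $T$ of order $k$ such that
\[
 \pr(T\oplus S)=\pr(T).
\]
\end{theorem}

The range of $k$ is best possible. For $k\le3$ this follows from the
additivity of slice rank, and for $k=4$ from the next statement.

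\begin{proposition}[Four inputs]\label{prop:four}
If $T$ and $S$ have order four and $S\ne0$, then $\pr(T\oplus S)>\pr(T)$.
\end{proposition}

Section~\ref{sec:absorb} contains the proofs of these two results.

\subsection{A proportional loss}

The tensor $T$ in Theorem~\ref{thm:absorb} has much larger rank than
$S$. A second construction makes the loss comparable to the total rank.

\begin{theorem}[Proportional loss]\label{thm:loss}
Let $\F$ be any field and $k\ge5$. There are tensors $T,T'$ of order $k$,
both of arbitrarily large partition rank, such that
\[
 \pr(T\oplus T')\le(1-10^{-5})\bigl(\pr(T)+\pr(T')\bigr).
\]
\end{theorem}

We prove this in Section~\ref{sec:loss}. The constant is not optimized.

\paragraph{The method and its sources.}
The upper bounds are explicit identities, and the work lies in the lower
bounds. For these we adapt the method by which Karingula and
Lovett~\cite{KL26} determined the slice rank of sunflower and progression
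tensors. They delete terms from an unknown decomposition by maps that
preserve a chosen part of the tensor, and they annihilate unwanted
factors using vectors with few zero coordinates. We apply both steps to
factors of higher degree.

Three other ideas are borrowed. Adjoining terms that every decomposition
must pay for is the classical substitution method, which also underlies
Shitov's construction~\cite{Shi19}. Putting factors in echelon form
follows Tao and Sawin~\cite{TS16} and Gowers~\cite{Gow21}. Treating forms
of large rank as independent variables comes from~\cite{AH20,ESS19}, and
was used in~\cite{BBOV22} to show that bounded strength is not a closed
condition.

\paragraph{Four inputs.}
Proposition~\ref{prop:four} rules out absorption in order four, but does
not establish additivity there. We do not know whether partition rank is
additive for $k=4$, the only remaining order.

\paragraph{AI methodology.}
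The arguments and text were produced by an AI system, Claude. They have
not been formally verified.

\section{Forcing terms of a decomposition}\label{sec:force}

Both constructions use variables $A$ that stand for bilinear forms. We
adjoin terms that force a short decomposition to spend one product on
each such $A$, or on nearly all of them. These terms can be decomposed
equally cheaply with the factor $A-tz$ in place of $A$, where $z$ is a
fixed variable and $t$ is any linear form in the appropriate direction.
In a direct sum, $t$ can come from the other summand. This lets the two
summands share products.

We repeatedly use the following form of~\cite[Lemma~7]{KL26}. The
required vector is the sum of a basis in reduced echelon form.

\begin{lemma}[Few zero coordinates]\label{lem:zeros}
A subspace of $\F^N$ of codimension at most $r$ contains a vector with at
most $r$ zero coordinates.
\end{lemma}

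\subsection{Forms of large rank as variables}

Consider a polynomial ring $R$ in finitely many variables, each assigned
a nonempty proper subset of $[k]$, called its \emph{type}. This grades
$R$ by $\mathbb N^k$. A \emph{form of type $D$} is a linear combination of
monomials whose variables have types partitioning $D$. A
\emph{substitution} is an $\F$-algebra homomorphism sending each variable
to a form of the same type, possibly zero. Variables of singleton type
are called \emph{linear}. Define the partition rank of a form of type
$[k]$ as before, using products of forms of complementary nonempty types.
Tensors are the case in which all variables are linear.

Taking homogeneous components shows that $\pr(f)\le r$ exactly when $f$
lies in an ideal $J$ generated by $r$ forms of nonempty proper type. By
choosing the appropriate factor of each product, we may require all
generators to avoid a prescribed direction $d$. In that case,
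\begin{equation}\label{eq:derivative}
 \partial J/\partial y\subseteq J
 \qquad\text{for every variable $y$ whose type contains $d$.}
\end{equation}
Let $\fm$ be the ideal generated by all variables. By the graded Nakayama
lemma, homogeneous elements of $J$ generate $J$ exactly when they span
$J/\fm J$.

To turn a form $f$ into a tensor $f^{[N]}$, replace each nonlinear
variable $y$, of type $D$, by
\[
 \sum_{l=1}^N\prod_{i\in D}x_{y,l,i},
\]
where the $x_{y,l,i}$ are new linear variables in direction $i$.

\begin{lemma}\label{lem:realize}
Let $\F$ be algebraically closed and let $f\in R$ have type $[k]$. Then
$\pr(f^{[N]})=\pr(f)$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
We use a theorem of Ananyan and Hochster~\cite[Theorem~A]{AH20}; see
also~\cite{ESS19}. There is a number $B(k,m)$ with the following property.
If $m$ homogeneous polynomials of degrees between $1$ and $k$ are not a
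regular sequence, then some nontrivial linear combination of those of one
degree is a sum of at most $B(k,m)$ products of two homogeneous
polynomials of positive degree. This applies to any algebraically
dependent list. Suppose the members of the list are multilinear forms.
Taking a homogeneous component, we get a nontrivial combination of
members of one type that is a sum of at most $2^kB(k,m)$ products of forms
of smaller nonempty types.

Substitution gives $\pr(f^{[N]})\le\pr(f)$. For the converse, take a
minimum decomposition of $f^{[N]}$. Form a list whose \emph{fixed} members
are the images of the variables of $R$, and whose \emph{extra} members are
the factors in the decomposition. While the list is algebraically
dependent, find a combination as above. If it involves an extra member,
replace that member by the factors of the new products, all regarded as
extra. The algebra generated by the list still contains the deleted
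member.

Each step replaces one member by members of smaller degree, whose number
is bounded in terms of the current length. By lexicographic induction on
the numbers of extra members of each degree, the process ends, and the
length never exceeds some $m_0$ independent of $N$. A nontrivial
combination of fixed members of one type is either a nonzero linear form
or a diagonal tensor of partition rank at least $N$. So if
$N>2^k\max_{m\le m_0}B(k,m)$, every combination found involves an extra
member, and the final list is algebraically independent.

Now send the fixed members to the corresponding variables of $R$, and the
extra members to zero. This preserves types and maps the decomposition of
$f^{[N]}$ to a decomposition of $f$.
\end{proof}

Our forms will have integer coefficients, and our bounds for them hold
over every field. Extending the field cannot raise partition rank, so
Lemma~\ref{lem:realize}, applied over the algebraic closure, transfers
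these lower bounds to tensors over any field.

It also suffices to construct forms with $k=5$. For larger $k$, add the
directions $6,\ldots,k$ to every type containing $5$. This changes neither
the set of forms nor their partition ranks. We therefore take $k=5$ until
further notice.

\subsection{Three quadrics}\label{sec:gadget}

Fix a direction $d$ and a set $\cA$ of variables whose types have size
two and avoid $d$. Suppose each $A\in\cA$ comes with a linear variable
$z_A$, its \emph{multiplier}, lying in one of the two directions of $A$.
Different variables may have the same multiplier.

Let $A$ have type $\{i,j\}$, with $z=z_A$ in direction $j$, and let $p,p'$
be the two directions outside $\{i,j,d\}$. A \emph{gadget for $A$} has new
linear variables
\[
\begin{array}{c|cccc}
 \text{direction}&p&p'&j&d\\ \hline
 \text{variables}&a_0,a_1,a_2&b_0,b_1,b_2&c_1,c_2&\xi_1,\xi_2.
\end{array}
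\]
Put
\begin{gather*}
 h_1=za_0+c_1a_1+c_2a_2,\qquad
 h_2=zb_0+c_1b_1+c_2b_2,\qquad
 h_3=a_1b_2-a_2b_1,\\
 q_1=a_0b_1-a_1b_0,\qquad q_2=a_0b_2-a_2b_0.
\end{gather*}
The gadget has three further variables $F_1,F_2,F_3$, whose types are
complementary to those of $h_1,h_2,h_3$. Its \emph{gadget form} is
\[
 h_1F_1+h_2F_2+h_3F_3+A(q_1\xi_1+q_2\xi_2).
\]
By \emph{gadget variables} we mean the new variables only, not $A$ or $z$.
Direct expansion gives
\[
 zq_1=b_1h_1-a_1h_2+c_2h_3,\qquad
 zq_2=b_2h_1-a_2h_2-c_1h_3.
\]
Consequently, for every linear form $t$ in direction $i$, the gadget form
belongs to the ideal\begin{equation}\label{eq:freedom}
 (h_1,\ h_2,\ h_3,\ A-tz).
\end{equation}

The next lemma says that the three quadrics $h_1,h_2,h_3$ cost three
generators, all of which can be cancelled. Including $q_1,q_2$ costs a
fourth.

\begin{lemma}\label{lem:quadrics}
Let $J$ be generated by forms of nonempty type, and suppose that it
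contains $h_1,h_2,h_3$ for each of $G$ gadgets.
\beg{enumerate}
\item[(a)] There is a set $\cG\subseteq J$ of $3G$ forms in the linear
variables, independent modulo $\fm J$, and a substitution $\pi_0$ sending
them all to zero. The substitution fixes the non-gadget variables, sends
every $\xi$ and $F$ to zero, and sends the other gadget variables to
linear forms in the non-gadget variables.
\item[(b)] If $J$ also contains $q_1,q_2$ for $G'$ of the gadgets, then
$\dim J/\fm J\ge3G+G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the span of the linear forms in $J$. Every form in $\fm J$ has
a type of size at least two, and those of size two lie in the ideal $(L)$.

Split the span of the linear variables as $U_0\oplus U_1\oplus\cdots\oplus
U_G$, where $U_\gamma$ is spanned by a set of variables of gadget
$\gamma$, specified below, and $U_0$ by all the rest. Write
$U_{\le\gamma}=U_0+\cdots+U_\gamma$, and let $L_\gamma$ be the projection
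of $L\cap U_{\le\gamma}$ to $U_\gamma$. It is graded by direction, and
$\sum_\gamma\dim L_\gamma\le\dim L$. For a quadric $f$ of gadget $\gamma$,
let $\bar f$ be the result of setting $z=0$. In both parts of the proof,
this is the same as setting $U_0$ to zero.

Suppose we choose some quadrics $f$ from each gadget $\gamma$ so that the
$\bar f$ are independent modulo $(L_\gamma)$. Then all the chosen quadrics
together are independent modulo $(L)$. Indeed, if $\gamma$ is the last
gadget occurring in a relation, the relation involves only
$U_{\le\gamma}$, so it holds modulo $(L\cap U_{\le\gamma})$. Setting
$U_{\le\gamma-1}$ to zero gives a contradiction.

Call $h\in\{h_1,h_2,h_3\}$ \emph{usable} if the parts of $L_\gamma$ in its
two directions have total dimension at most one. Since $\bar h$ has matrix
rank two, it is then nonzero modulo $(L_\gamma)$. The three quadrics have
different types, so the usable ones are independent. All three are usable
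if $\dim L_\gamma\le1$, and at least one is usable if $\dim L_\gamma=2$.
Thus
\begin{equation}\label{eq:usable}
 \dim L_\gamma+\#\{\text{usable quadrics of gadget }\gamma\}\ge3.
\end{equation}

\medskip\noindent\emph{Part (a).}
Let $U_\gamma$ be spanned by $a_1,a_2,b_1,b_2,c_1,c_2$. Choose an echelon
basis of $L_\gamma$, direction by direction, and lift it to linear forms
in $L\cap U_{\le\gamma}$. Let $\pi_0$ send every gadget variable other
than the pivots to zero. For $\gamma=1,2,\ldots,G$ in turn, solve for the
images of the pivots so that the lifted forms vanish.

This also kills every usable quadric. The variables $a_0,b_0$ go to zero,
and every other monomial of a usable quadric is a product of two gadget
variables, at most one of which is a pivot. By~\eqref{eq:usable}, we can
select $\cG$ from the lifted forms and the usable quadrics.

\medskip\noindent\emph{Part (b).}
Now include $a_0,b_0$ in $U_\gamma$ as well. By~\eqref{eq:usable}, it
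suffices to show that
\begin{equation}\label{eq:four}
 \dim L_\gamma+\dim\bigl(\operatorname{span}
 \{\bar h_1,\bar h_2,h_3,q_1,q_2\}\bmod(L_\gamma)\bigr)\ge4.
\end{equation}
Let $l_a,l_b,l_c$ be the dimensions of $L_\gamma$ in the three directions.
We may assume $l_a+l_b\le3$. Then either $l_c\ge1$, or one of $h_1,h_2$ is
usable. This contributes one to~\eqref{eq:four}.

The forms $h_3,q_1,q_2$ are the coordinates of $a\wedge b$ for
$a,b\in\F^3$. Every nonzero combination of them has matrix rank two, so
they remain independent if $l_a+l_b\le1$. If $l_a+l_b=2$, then $a$ and $b$
range over subspaces of $\F^3$ with dimensions summing to four. They are
not always parallel, so one of the forms survives. In all cases, $l_a+l_b$
and these forms together contribute at least three more.
\end{proof}

\subsection{Cancelling the forced terms}

Take $M\ge7$ gadgets for each $A\in\cA$, and let $H$ be the sum of their
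gadget forms. Call a substitution \emph{admissible} if it replaces the
gadget variables and the variables in $\cA$ by forms in the remaining
variables, and fixes the remaining variables.

\begin{lemma}[Cancelling the gadgets]\label{lem:cancel}
Let $E$ be a form of type $[5]$ that involves no variable $F$, and has no
monomial containing both a variable $\xi$ and a variable in $\cA$. If
$\pr(\pi E)\ge\kappa$ for every admissible $\pi$, then
\[
 \pr(H+E)\ge(3M+1)|\cA|+\Bigl(1-\frac7M\Bigr)\kappa.
\]
In particular, if $\kappa$ is an integer and $M>7\kappa$, then
$\pr(H+E)\ge(3M+1)|\cA|+\kappa$.
\end{lemma}

\begin{proof}
Let $r=\pr(H+E)$, and let $J$ be an ideal containing $H+E$ that is
generated by $r$ forms avoiding $d$. By~\eqref{eq:derivative}, for each
gadget $J$ contains
\begin{equation}\label{eq:inJ}
 h_1,\ h_2,\ h_3,\qquad
 Aq_1+\partial E/\partial\xi_1,\qquad
 Aq_2+\partial E/\partial\xi_2.
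\end{equation}
The two derivatives of $E$ involve no variable in $\cA$. Take $\cG$ and
$\pi_0$ from Lemma~\ref{lem:quadrics}(a), so that $|\cG|=3M|\cA|$.

\medskip\noindent\emph{Removing generators.}
For $f\in R$, let $\ell(f)\in\F^{\cA}$ list the coefficients of the
monomials consisting of a single variable $A\in\cA$. The map $\ell$
vanishes on $\fm J$ and on $\cG$. Let $\nu$ be the codimension of
$\ell(J)$ in $\F^{\cA}$. Putting $\ell(J)$ in reduced echelon form, one
type at a time, gives $|\cA|-\nu$ pivot variables and, for each pivot $A$,
a form
\[
 g_A=A+(\text{a combination of non-pivots in }\cA)+\psi_A\in J.
\]
Here $\psi_A$ involves no variable in $\cA$, because its type has size
two. The forms in $\cG$ and the $g_A$ are together independent modulo
$\fm J$. Complete them to a basis of $J/\fm J$ using original generators
$P_1,\ldots,P_s$. Then
\begin{equation}\label{eq:count}
 r\ge3M|\cA|+|\cA|-\nu+s.
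\end{equation}

Modify $\pi_0$ by sending each non-pivot in $\cA$ to zero, and each pivot
$A$ to $-\pi_0\psi_A$. The resulting substitution $\pi$ is admissible. It
kills $\cG$, all the $g_A$, and $H$. Hence $\pi E\in(\pi P_1,\ldots,\pi
P_s)$, and so $s\ge\kappa$.

\medskip\noindent\emph{Bounding the number of non-pivots.}
By Lemma~\ref{lem:zeros}, there is $\lambda\in\F^{\cA}$ orthogonal to
$\ell(J)$ with at least $\nu$ nonzero coordinates. The derivation
\[
 \partial=\sum_{A\in\cA}\lambda_A\frac{\partial}{\partial A}
\]
kills $\cG$ and all the $g_A$. Each $\partial P_i$ has zero constant term.
It is a sum of at most six forms, since there are at most $\binom42=6$
types in $\cA$. Adjoin these forms to $J$ to obtain an ideal $J'$. By the
Leibniz rule, $\partial J\subseteq J'$. Applying $\partial$
to~\eqref{eq:inJ}, we see that $J'$ contains $q_1,q_2$ for every gadget
with $\lambda_A\ne0$. There are at least $M\nu$ such gadgets.

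The substitution $A\mapsto A-g_A$, for all pivots $A$, kills the $g_A$
and fixes the quadrics of every gadget. The image of $J'$ therefore lies
in an ideal generated by at most $3M|\cA|+7s$ forms of nonempty type.
Lemma~\ref{lem:quadrics}(b) gives
\[
 3M|\cA|+7s\ge3M|\cA|+M\nu.
\]
Thus $\nu\le7s/M$. Inserting this and $s\ge\kappa$ into~\eqref{eq:count}
proves the lemma.
\end{proof}

\section{Absorbing a summand}\label{sec:absorb}

It suffices to prove Theorem~\ref{thm:absorb} for $S=\Delta_n$, since
$\pr(T)\le\pr(T\oplus S)\le\pr(T\oplus\Delta_n)$ whenever $S$ is a
restriction of $\Delta_n$. We construct a form $E$ that needs $2n$
products after any admissible substitution. If the substitution may use
the variables of $\Delta_n$, then $2n$ products suffice for $E$ and
$\Delta_n$ together. We end the section by proving
Proposition~\ref{prop:four}.

\subsection{The form that remains after cancellation}

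Put $g=48n^4$. Below, the indices range over $m\in[n]$, $i\in[2]$ and
$j\in[g]$. For $p\in[4]$, take linear variables $x^{(p)}_{mi}$ and
$z^{(p)}_j$ in direction $p$. Take linear variables $w_{mj},w'_{mj}$ in
direction $5$. Set
\[
 C_m=\sum_{i}x^{(1)}_{mi}x^{(2)}_{mi},\qquad
 D_m=\sum_{i}x^{(3)}_{mi}x^{(4)}_{mi}.
\]
Introduce the following nonlinear variables.
\[
\begin{array}{c|ccccc}
 \text{variable}&A^{(1)}_{mj}&A^{(2)}_{mj}&A^{(3)}_{mj}&A^{(4)}_{mj}
   &A^{(5)}_{mi}\\[2pt] \hline
 \text{type}&\{1,3\}&\{2,4\}&\{1,3\}&\{2,4\}&\{2,5\}\\[2pt]
 \text{multiplier}&z^{(3)}_j&z^{(4)}_j&z^{(1)}_j&z^{(2)}_j&x^{(2)}_{mi}
\end{array}
\]
Define
\begin{align*}
 E={}&\sum_{m,j}w_{mj}\bigl(C_mz^{(3)}_jz^{(4)}_j
        -A^{(1)}_{mj}A^{(2)}_{mj}\bigr)
   +\sum_{m,j}w'_{mj}\bigl(D_mz^{(1)}_jz^{(2)}_j
        -A^{(3)}_{mj}A^{(4)}_{mj}\bigr)\\
   &-\sum_{m,i}x^{(1)}_{mi}A^{(5)}_{mi}D_m.
\end{align*}

\begin{lemma}\label{lem:core}
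Let $\widetilde E$ be obtained from $E$ by replacing every variable
$A^{(p)}$ with a form of the same type in $x,z,w,w'$. Then
$\pr(\widetilde E)\ge2n$.
\end{lemma}

\begin{proof}
Suppose $\widetilde E\in J=(P_1,\ldots,P_r)$, where $r<2n$ and the
generators avoid direction $5$. Write $f^0$ for the result of setting all
the $z$ variables to zero in $f$, and put $J^0=(P_1^0,\ldots,P_r^0)$.

For $u,v\in\F^g$, let
\[
 \partial_u=\sum_ju_j\frac{\partial}{\partial z^{(3)}_j},\qquad
 \partial_v=\sum_jv_j\frac{\partial}{\partial z^{(4)}_j}.
\]
Requiring $(\partial_uP)^0=0$ for every generator $P$ imposes at most
$r(2n)^3$ linear conditions on $u$. Given $u$, requiring
$(\partial_vP)^0=(\partial_u\partial_vP)^0=0$ imposes at most $2r(2n)^3$
linear conditions on $v$. Choose $u$ and then $v$ by
Lemma~\ref{lem:zeros}. Together they have fewer than $3(2n)^4=g$ zero
coordinates, so $u_jv_j\ne0$ for some $j$.

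By the Leibniz rule, $f\mapsto(\partial_u\partial_vf)^0$ maps $J$ into
$J^0$. Apply this map to $\partial\widetilde E/\partial w_{mj}\in J$. The
second sum in $E$ involves no $w_{mj}$, and the third involves no
$z^{(3)}$, even after substitution. So only the first contributes.
Dividing by $u_jv_j$, we obtain
\[
 C_m-\alpha_m\beta_m\in J^0\qquad(m\in[n]),
\]
for some linear forms $\alpha_m,\beta_m$ in directions $1,2$.

Suppose $J^0$ has $r_1$ generators of type $\{1\}$ or $\{2\}$, and $r_2$
of type $\{1,2\}$. The vectors $\lambda\in\F^n$ for which
$\sum_m\lambda_m(C_m-\alpha_m\beta_m)$ lies in the ideal of the $r_1$
linear generators form a subspace of codimension at most $r_2$. By
Lemma~\ref{lem:zeros}, one of them has $\sigma\ge n-r_2$ nonzero
coordinates. The corresponding bilinear form has rank at most $r_1$ and at
least $2\sigma-\sigma=\sigma$. Hence $r_1+r_2\ge n$.

Now use $w'_{mj}$ and derivatives in $z^{(1)},z^{(2)}$ instead. The third
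sum again contributes nothing, since it involves no $z^{(1)}$. The same
argument gives at least $n$ generators with type contained in $\{3,4\}$.
These are distinct from the previous ones, contradicting $r<2n$.
\end{proof}

\subsection{Adding the diagonal tensor}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Let $\cA_1$ consist of the variables $A^{(1)},\ldots,A^{(4)}$, and let
$\cA_2$ consist of the variables $A^{(5)}$. Put
\[
 M_1=14n+1,\qquad \kappa=(3M_1+1)|\cA_1|+2n,\qquad M_2=7\kappa+1.
\]
Let $H_1$ be the sum of $M_1$ gadget forms for each variable in $\cA_1$,
with $d=5$. Let $H_2$ be the sum of $M_2$ gadget forms for each variable
in $\cA_2$, with $d=4$. Set
\[
 f=H_2+H_1+E,\qquad r=(3M_2+1)|\cA_2|+\kappa.
\]

\medskip\noindent\emph{The lower bound for $f$.}
A substitution admissible for $\cA_2$ sends $H_1+E$ to $H_1+E'$, where
$E'$ is obtained from $E$ by replacing each $A^{(5)}_{mi}$ with a form of
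type $\{2,5\}$. Such a form may involve linear gadget variables of $H_1$.
Its type prevents it from involving a variable $F$ or a variable in
$\cA_1$. In particular, a variable $\xi$ can occur only in the third sum
of $E'$, which contains no variable in $\cA_1$.

Thus Lemma~\ref{lem:cancel} applies to $H_1+E'$. Together with
Lemma~\ref{lem:core}, it gives $\pr(H_1+E')\ge\kappa$. Since $H_1+E$
involves no gadget variable of $H_2$, a second application of
Lemma~\ref{lem:cancel} gives $\pr(f)\ge r$.

\medskip\noindent\emph{The upper bound for $f+\Delta_n$.}
Let $t_{pm}$ be the variables of $\Delta_n$. Let $I$ be the ideal
generated by
\begin{itemize}
\item the quadrics $h_1,h_2,h_3$ of every gadget;
\item the form $A-t_{pm}z_A$ for every variable $A$ with superscript $(p)$
and first index $m$;
\item the forms $C_m-t_{1m}t_{2m}$ and $D_m-t_{3m}t_{4m}$ for $m\in[n]$.
\end{itemize}
There are exactly $r$ generators. By~\eqref{eq:freedom}, both $H_1$ and
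$H_2$ lie in $I$. Modulo the second group of generators, $E+\Delta_n$
equals
\begin{align*}
 &\sum_{m,j}w_{mj}z^{(3)}_jz^{(4)}_j(C_m-t_{1m}t_{2m})
 +\sum_{m,j}w'_{mj}z^{(1)}_jz^{(2)}_j(D_m-t_{3m}t_{4m})\\
 &\qquad+\sum_mt_{5m}(t_{1m}t_{2m}t_{3m}t_{4m}-C_mD_m).
\end{align*}
This vanishes modulo the third group. Hence $\pr(f+\Delta_n)\le r$.

Finally, pass to order $k$ and let $T=f^{[N]}$, with $N$ as in
Lemma~\ref{lem:realize}. In the upper bound, also substitute
$t_{5m}\cdots t_{km}$ for $t_{5m}$. We obtain
$r\le\pr(T)\le\pr(T\oplus\Delta_n)\le r$.
\end{proof}

\subsection{Four inputs}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
By restriction, we may assume $S=t_1t_2t_3t_4$. Let $r=\pr(T\oplus S)$,
and let $J$ be an ideal containing $T+S$ that is generated by $r$ forms
avoiding direction $4$. By~\eqref{eq:derivative}, $t_1t_2t_3\in J$. We
show that after setting $t=0$, the ideal $J$ is contained in an ideal
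generated by $r-1$ forms avoiding direction $4$. This gives
$\pr(T)\le r-1$.

Express $t_1t_2t_3$ homogeneously in terms of the generators. If a
trilinear generator occurs, exchange it for $t_1t_2t_3$, which vanishes at
$t=0$. Otherwise,
\begin{equation}\label{eq:ttt}
 t_1t_2t_3\equiv\sum_{e=1}^s\lambda_eP_e\pmod{(L)},
\end{equation}
where $L$ is the span of the linear generators, the $P_e$ are bilinear
generators, and the $\lambda_e$ are linear forms. After an invertible
change among the generators of each type, we may assume that the
$\lambda_e$ that occur are independent modulo $L$.

Let $\Lambda=L+\operatorname{span}\{\lambda_e\}$. The prime ideal
$(\Lambda)$ contains $t_1t_2t_3$, so $\Lambda$ contains some $t_i$. Its
image $\Lambda^0$ at $t=0$ therefore has dimension at most $\dim L+s-1$.

Fix $e$. In the direction of $\lambda_e$, evaluate~\eqref{eq:ttt} at a
vector on which $\lambda_e$ equals one, while the other $\lambda_{e'}$ and
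the forms of $L$ in that direction vanish. This shows that, modulo
$(\Lambda)$, the form $P_e$ is a scalar multiple of a product of two $t$
variables. After setting $t=0$, it lies in $(\Lambda^0)$. So a basis of
$\Lambda^0$ can replace the linear generators and $P_1,\ldots,P_s$, which
saves at least one generator.
\end{proof}

\section{A proportional loss}\label{sec:loss}

We return to $k=5$. To lose a fixed proportion, we need $M$ to be constant
and $|\cA|$ to be $O(n)$. We construct two summands, each of which needs
almost $2n$ products beyond the cost of its gadgets. Their sum needs only
$3n$.

\subsection{Three bilinear forms}

Let $m$ range over $[n]$, and let $i,s,j$ range over $[3]$. Take linear
variables
\[
 x_{mi},\quad y_{mis},\quad z_{mj},\quad v_{mj},\quad w_{msj}
\]
in directions $1,2,3,4,5$, respectively, and put
$C_{ms}=\sum_ix_{mi}y_{mis}$. Let $\cA$ consist of variables $A_{misj}$,
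of type $\{1,3\}$ and with multiplier $z_{mj}$, together with variables
$B_{mij}$, of type $\{2,4\}$ and with multiplier $v_{mj}$. Thus
$|\cA|=36n$. Define
\[
 E=\sum_{m,s,j}w_{msj}\Bigl(z_{mj}v_{mj}C_{ms}
   +\sum_iA_{misj}B_{mij}\Bigr).
\]

\begin{lemma}\label{lem:core2}
Let $\widetilde E$ be obtained from $E$ by replacing every variable in
$\cA$ with a form of the same type in $x,y,z,v$. Then
$\pr(\widetilde E)\ge2n$.
\end{lemma}

\begin{proof}
Let $J$ be an ideal containing $\widetilde E$, generated by $r$ forms
avoiding direction $5$. It contains the coefficient of every $w_{msj}$.
Let $r_0,r_1,r_2,r_{12}$ count the generators whose types meet $\{1,2\}$
in $\varnothing,\{1\},\{2\},\{1,2\}$, respectively.

By Lemma~\ref{lem:zeros}, choose scalar values for $z$ that annihilate the
generators of type $\{3\}$. Then choose values for $v$ that annihilate
those of types $\{4\}$ and $\{3,4\}$. The two vectors have at most $r_0$
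zero coordinates in total. Let $K$ be the set of $m$ for which
$z_{mj}v_{mj}\ne0$ for some $j$, and fix one such $j=j(m)$ for each
$m\in K$. Then
\begin{equation}\label{eq:K}
 |K|\ge n-r_0/3.
\end{equation}

After this evaluation, the remaining generators are $r_1$ linear forms in
$x$, $r_2$ linear forms in $y$, and $r_{12}$ bilinear forms. Adjoin the
$3|K|$ linear forms in $y$ obtained from the replacements of
$B_{m,i,j(m)}$, for $m\in K$. The resulting ideal contains every $C_{ms}$
with $m\in K$.

It follows that there are subspaces $X,\Lambda\subseteq\F^{K\times[3]}$,
of codimensions at most $r_1$ and $r_{12}$, such that the vectors
\begin{equation}\label{eq:products}
 (x_{mi}\lambda_{ms})_{m,i,s}\qquad(x\in X,\ \lambda\in\Lambda)
\end{equation}
span a space of dimension at most $r_2+3|K|$. Indeed, take $X$ to be the
common kernel of the linear forms in $x$, among vectors supported on
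$K\times[3]$. Take $\Lambda$ to consist of the $\lambda$ for which
$\sum\lambda_{ms}C_{ms}$ lies in the ideal of all the linear forms.
Then~\eqref{eq:products} is the coefficient vector of a combination of the
linear forms in $y$.

Order coordinates lexicographically. If the first nonzero coordinate of
$x$ is $(m,i)$ and that of $\lambda$ is $(m,s)$, then that
of~\eqref{eq:products} is $(m,i,s)$. All but $r_1$ pairs $(m,i)$ occur in
this way for $X$, and all but $r_{12}$ pairs $(m,s)$ occur for $\Lambda$.
Each missing pair excludes three triples. Therefore
\[
 9|K|-3r_1-3r_{12}\le r_2+3|K|.
\]
Combining this with~\eqref{eq:K} gives
\[
 2n\le\tfrac23r_0+r_1+\tfrac13r_2+r_{12}\le r.\qedhere
\]
\end{proof}

\subsection{Sharing the factors}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Let $H$ be the sum of $M=56$ gadget forms for each variable in $\cA$, with
$d=5$, and put $f=H+E$. We have $(3M+1)|\cA|=6084n$. By
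Lemmas~\ref{lem:cancel} and~\ref{lem:core2},
\[
 \pr(f)\ge6084n+\tfrac74n.
\]
Let $f'$ be a copy of $f$ in new, primed variables, with directions $1$
and $2$ interchanged. It satisfies the same bound. The variables
$y'_{mis}$ lie in direction $1$, and the $x'_{mi}$ in direction $2$.

Let $I$ be generated by the quadrics $h_1,h_2,h_3$ of all gadgets in both
copies, the forms
\begin{equation}\label{eq:links}
\begin{aligned}
 &A_{misj}-y'_{mis}z_{mj},&\qquad&B_{mij}-x'_{mi}v_{mj},\\
 &A'_{misj}-y_{mis}z'_{mj},&&B'_{mij}-x_{mi}v'_{mj},
\end{aligned}
\end{equation}
and the $3n$ forms $C_{ms}+C'_{ms}$. By~\eqref{eq:freedom}, both $H$ and
$H'$ lie in $I$. Modulo~\eqref{eq:links},
\[
 E+E'\equiv\sum_{m,s,j}
 \bigl(w_{msj}z_{mj}v_{mj}+w'_{msj}z'_{mj}v'_{mj}\bigr)(C_{ms}+C'_{ms}),
\]
so $f+f'\in I$. Passing to tensors $T,T'$ of order $k$ by
Lemma~\ref{lem:realize}, we conclude that
\[
 \pr(T\oplus T')\le2\cdot6084n+3n=12171n,
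 \qquad
 \pr(T)+\pr(T')\ge12171.5\,n.
\]
The ratio is at most $1-1/24343<1-10^{-5}$, and $n$ is arbitrary.
\end{proof}

\end{document}
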